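# Which Equations Are Consistent with the Differential and the Resource λ-Calculi?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential λ-calculus extends the untyped λ-calculus with sums and a derivative operator. An equation added to it brings along all its derivatives, so a law that is harmless in the λ-calculus may now identify all terms. We study when this happens for a first-order equational theory $E$.

For arbitrary $E$, we prove that $E$ is consistent with the ordered differential λ-calculus exactly when its axioms and their *first* derivatives have a non-trivial ordered first-order model. Every such model embeds in an extensional linear reflexive object of one Cartesian closed differential category, whose morphisms are jets of Scott-continuous maps.

For idempotent $E$ no order is needed. Such a theory is consistent with the differential λ-calculus if and only if it holds when each operation is read as a sum of some of its arguments. Equivalently, it implies no non-trivial congruence identity. For finite idempotent theories, consistency is therefore decidable, and NP-complete. The same criterion applies to the resource calculus.

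Finally, we show that the class of *all* Cartesian closed differential categories is incomplete for the ordinary λ-calculus. There are $2^{\aleph_0}$ consistent λ-theories that hold in no non-trivial reflexive object of any such category.

## Introduction

Not every algebraic law can be imposed on the untyped λ-calculus. Because of fixpoints, a non-trivial λ-model cannot be a group or a Boolean algebra with representable operations. Plotkin and Simpson showed that it cannot even have a Mal'cev operator (see [18]). On the other hand, Berline and Salibra [3] built models in which closed λ-terms define the operations of a lattice. Results of this kind mark the limits of a model theory, since they say what any model can or cannot do. Here we look for these limits in the presence of differentiation.

**The differential λ-calculus** of Ehrhard and Regnier [10] is conservative over β-conversion. Manzonetto [14] proposed linear reflexive objects in Cartesian closed differential categories as its models, proved their soundness, and showed that the relational model $\mathscr D$ of [5] is an example. Completeness theorems followed, in the journal version of [14] and in the work of Cockett and Gallagher [7]. These theorems turn a consistent differential theory into a model. They do not say which theories are consistent.

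**Tangent algebras.** Consider a constant $c$ and a binary operation $m$ such that
$$m(x,x)=x,\qquad m(x,c)=c,\qquad m(c,x)=c .$$
Intersection and the empty set satisfy these laws. However, the last two say that both partial derivatives of $m$ vanish at $(c,c)$, while the first says that their sum is the identity. We call *tangent algebra* a first-order model of a set of equations together with their first derivatives. The theory above has only trivial tangent algebras, and so it is inconsistent with the differential λ-calculus.

**A continuous semantics.** Our main result is a converse for ordered models, that is, models with monotone operations and least element $0$. *Every ordered tangent algebra embeds in an extensional model of the untyped differential λ-calculus satisfying the same theory* (Theorem 4.5). In this setting, higher derivatives, abstraction and self-application add no constraint to those visible on first derivatives (Theorem 4.6). The models live in a category $\mathbf{Jet}$ defined without reference to syntax. Categories that model the Taylor expansion would not suffice.

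**Idempotent laws.** For many theories the order can be dropped and the criterion made explicit (Theorems 5.2 and 5.6). An idempotent theory is consistent if and only if non-deterministic choice satisfies it, if and only if it holds in $\mathscr D$. By a theorem of Kearnes and Kiss [13], these are the idempotent theories that imply no non-trivial congruence identity.

**Incompleteness.** By Scott's theorem [17], Cartesian closed categories are complete for the λ-calculus. The classical incompleteness theorems, such as Salibra's [16], concern particular ordered semantics, and [14, §7.2] recalls the problem of finding a complete non-syntactic one. We prove that no class of differential categories can be complete, whether syntactic or not (Theorem 6.3).

**Outline.** Sections 1 and 2 fix the categorical and syntactic notions. Section 3 extracts a tangent algebra from any theory or model. Section 4 constructs $\mathbf{Jet}$ and proves the main theorem. Section 5 treats pointed and idempotent theories, Section 6 incompleteness, and Section 7 the resource calculus. Section 8 discusses related work and the cases we leave open.

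## 1 Preliminaries

### 1.1 Algebras and Domains

An *equational theory* $E$ is a set of equations between terms over a signature $\Sigma$ of finitary operation symbols. An *$E$-algebra* in a category with finite products is an object $X$ with a morphism $f^X:X^n\to X$ for each $n$-ary $f\in\Sigma$, such that the equations of $E$ hold.

A map between commutative monoids is *additive* if it preserves $+$ and $0$. A commutative monoid is *conical* if $u+v=0$ implies $u=0$.

A *cpo* is a poset with a least element and suprema of directed sets. "Continuous" means Scott-continuous. A map of finitely many arguments is continuous as soon as it is continuous in each. We use the following form of the standard theorem on domain equations.

**Theorem 1.1** (Smyth and Plotkin [19]). *Let $\mathbf L$ be a category whose homsets are cpos, with composition continuous and strict in each argument. Suppose that $\mathbf L$ has a terminal object and limits of $\omega^{op}$-chains. If a functor $F:\mathbf L^{op}\times\mathbf L\to\mathbf L$ is continuous on homsets, then $R\cong F(R,R)$ for some object $R$.*

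### 1.2 Cartesian Closed Differential Categories

We follow the conventions of [14]. In a *Cartesian left-additive category* the homsets are commutative monoids, precomposition is additive, and sums of maps into a product are computed componentwise. A *Cartesian differential category* [4] also assigns to each $f:X\to Y$ a morphism $D(f):X\times X\to Y$, whose first argument is the direction and whose second is the point. The axioms are:

- (D1) $D$ is additive;
- (D2) $D(f)\circ\langle u,a\rangle$ is additive in $u$;
- (D3) $D(\mathrm{Id})=\pi_1$ and $D(\pi_i)=\pi_i\circ\pi_1$;
- (D4) $D\langle f,g\rangle=\langle D(f),D(g)\rangle$;
- (D5) $D(f\circ g)=D(f)\circ\langle D(g),g\circ\pi_2\rangle$;
- (D6) $D(D(f))\circ\langle\langle g,0\rangle,\langle h,k\rangle\rangle=D(f)\circ\langle g,k\rangle$;
- (D7) $D(D(f))\circ\langle\langle 0,h\rangle,\langle g,k\rangle\rangle$ is symmetric in $g$ and $h$.

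It is a *Cartesian closed differential category* if it is Cartesian closed, currying $\Lambda$ is additive, and
$$D(\Lambda f)=\Lambda\big(D(f)\circ\langle\pi_1\times 0,\ \pi_2\times\mathrm{Id}\rangle\big).\tag{D-curry}$$

A morphism $f$ is *linear* if $D(f)=f\circ\pi_1$. A *reflexive object* is an object $U$ with morphisms $\mathcal A:U\to[U\Rightarrow U]$ and $\lambda:[U\Rightarrow U]\to U$ such that $\mathcal A\circ\lambda=\mathrm{Id}$. It is *linear* if both morphisms are linear, *extensional* if they are mutually inverse, and *trivial* if the two projections $U\times U\to U$ coincide. We say that $E$ *holds in* $U$ if $U$ carries an $E$-algebra structure.

## 2 The Differential Lambda Calculus with Operations

### 2.1 Terms

We add to the calculus one constant for each $f\in\Sigma$. *Terms* $S,T,V$ are finite sums of *simple terms*
$$s,t::=x\mid f\mid \lambda x.s\mid sT\mid \mathsf Ds\cdot t .$$
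They are taken up to α-conversion, the commutative monoid laws, and the equation $\mathsf D(\mathsf Ds\cdot t)\cdot t'=\mathsf D(\mathsf Ds\cdot t')\cdot t$. The constructors are extended to sums additively in every position except the argument of an ordinary application. We read a $\Sigma$-term $f(t_1,\dots,t_n)$ as $ft_1\cdots t_n$.

Ordinary substitution is written $S\{T/x\}$. The *differential substitution* $\frac{\partial S}{\partial x}\cdot V$ sends $x$ to $V$, and sends constants and other variables to $0$. It commutes with sums and abstractions, obeys the Leibniz rule on $\mathsf Ds\cdot t$, and satisfies
$$\tfrac{\partial (sT)}{\partial x}\cdot V=\big(\tfrac{\partial s}{\partial x}\cdot V\big)T+\Big(\mathsf Ds\cdot\big(\tfrac{\partial T}{\partial x}\cdot V\big)\Big)T .\tag{1}$$

### 2.2 Theories and Consistency

The axioms of the calculus are
$$(\beta)\quad(\lambda x.s)T=s\{T/x\},\qquad\qquad(\beta_D)\quad \mathsf D(\lambda x.s)\cdot t=\lambda x.\tfrac{\partial s}{\partial x}\cdot t ,$$
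where $x$ is not free in $t$.

**Definition 2.1.** A *differential λ-theory* is a congruence on terms containing $(\beta)$ and $(\beta_D)$. It is *consistent* if it does not equate two distinct variables.

An *ordered differential λ-theory* is a preorder $\sqsubseteq$ on terms such that $0$ is least, the sum and all constructors are monotone, and the symmetric part of $\sqsubseteq$ is a differential λ-theory. It is consistent, or contains an equation, when its symmetric part does.

We say that $E$ is *consistent with the differential λ-calculus* if some consistent differential λ-theory contains it.

For example, inclusion of denotations in $\mathscr D$ is an ordered differential λ-theory.

**Remark 2.2.** Differential λ-theories are closed under both substitutions. Indeed $S\{T/x\}=(\lambda x.S)T$, and $\frac{\partial S}{\partial x}\cdot u=(\mathsf D(\lambda x.S)\cdot u)x$ for a fresh variable $u$.

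Replacing constants by closed terms commutes with the constructors and with both substitutions. So the inverse image of a differential λ-theory under such a replacement is again one. Hence $E$ is consistent as soon as some closed terms satisfy it in some consistent differential λ-theory.

**Proposition 2.3.** *If $E$ holds in a non-trivial linear reflexive object $U$, then equality of denotations in $U$ is a consistent differential λ-theory containing $E$.*

**Proof.** Interpret the constant $f$ by the point of $U$ obtained from $f^U$ by applying $\lambda\circ\Lambda(-)$ once for each argument. Since $\mathcal A\circ\lambda=\mathrm{Id}$, the term $fT_1\cdots T_n$ denotes $f^U\circ\langle[\![T_1]\!],\dots,[\![T_n]\!]\rangle$. So the equations of $E$ are valid.

By the Soundness Theorem of [14, §4.3], equality of denotations is a differential λ-theory. Constants add only one base case to the two substitution theorems on which that result rests. This case is immediate, since a morphism that factors through the terminal object has derivative $0$. Distinct variables denote distinct projections, so the theory is consistent. ∎

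## 3 A First-Order Model Theory

### 3.1 Tangent Algebras

**Definition 3.1.** A *tangent $E$-algebra* is a commutative monoid $A$ with maps
$$f:A^n\to A,\qquad df:A^n\times A^n\to A$$
for each $n$-ary $f\in\Sigma$, subject to two conditions.

1. The map $\vec u\mapsto df(\vec a;\vec u)$ from $A^n$ to $A$ is additive for every $\vec a$.
2. The set $A\times A$ satisfies $E$ under the operations
$$f\big((u_1,a_1),\dots,(u_n,a_n)\big)=\big(df(\vec a;\vec u),\,f(\vec a)\big).$$

It is *non-trivial* if $A\neq\{0\}$. It is *ordered* if it has a partial order with least element $0$ for which $+$ and all the maps $f$ and $df$ are monotone.

A term $t(x_1,\dots,x_k)$ acts on $A\times A$ as the pair $(dt,t)$, where $dt$ is given by the chain rule:
$$dx_i(\vec a;\vec u)=u_i,\qquad d\big(f(t_1,\dots,t_n)\big)(\vec a;\vec u)=df\big(t_1(\vec a),\dots,t_n(\vec a);\ dt_1(\vec a;\vec u),\dots,dt_n(\vec a;\vec u)\big).$$
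Condition 2 therefore says that $s=t$ and $ds=dt$ hold in $A$ for each axiom $s=t$ of $E$.

**Example 3.2.** Let $\mathrm{Seq}$ be the theory $m(x,x)=x$, $m(x,c)=c$, $m(c,x)=c$. Differentiating the three axioms at $x=c$ gives
$$u=dm(c,c;u,u)=dm(c,c;u,0)+dm(c,c;0,u)=0 .$$
So every tangent $\mathrm{Seq}$-algebra is trivial.

### 3.2 From Theories and Models to Tangent Algebras

The next lemma adapts Vaux's observation that fixpoints are incompatible with negative coefficients [21].

**Lemma 3.3.** *A commutative monoid is conical if it has an additive self-map $\infty$ with $\infty(u)=\infty(u)+u$ for all $u$.*

**Proof.** If $u+v=0$ then $\infty(u)+\infty(v)=0$. Hence $u=u+\infty(u)+\infty(v)=\infty(u)+\infty(v)=0$. ∎

**Proposition 3.4.** *Let $\mathcal T$ be a consistent differential λ-theory containing $E$. The terms modulo $\mathcal T$ form a non-trivial conical tangent $E$-algebra. If $\mathcal T$ is the symmetric part of an ordered theory, this algebra is ordered.*

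**Proof.** Put $f(\vec S)=fS_1\cdots S_n$ and
$$df(\vec S;\vec V)=\sum_{i=1}^n\big(\mathsf D(fS_1\cdots S_{i-1})\cdot V_i\big)\,S_i\cdots S_n .$$
This expression is additive in $\vec V$. Applying (1) $n$ times gives
$$\tfrac{\partial (fS_1\cdots S_n)}{\partial x}\cdot u=df\big(\vec S;\ \tfrac{\partial S_1}{\partial x}\cdot u,\dots,\tfrac{\partial S_n}{\partial x}\cdot u\big).$$
By induction on a $\Sigma$-term $t$, it follows that $dt(\vec x;\vec u)=\sum_j\frac{\partial t}{\partial x_j}\cdot u_j$ for fresh variables $\vec u$. By Remark 2.2, each axiom $s=t$ then yields $s(\vec S)=t(\vec S)$ and $ds(\vec S;\vec V)=dt(\vec S;\vec V)$ in $\mathcal T$.

To prove conicality, let $W=\lambda z.(zz+x)$. By $(\beta)$ we have $WW=WW+x$, so $\lambda x.WW=\lambda x.WW+\lambda x.x$. The map
$$\infty(V)=\big(\mathsf D(\lambda x.WW)\cdot V\big)0$$
is additive. Since $(\mathsf D(\lambda x.x)\cdot V)0=V$, it satisfies $\infty(V)=\infty(V)+V$, and Lemma 3.3 applies.

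The algebra is non-trivial because $\mathcal T$ is consistent. In the ordered case, $f$ and $df$ are monotone because they are built from monotone constructors. ∎

The categorical counterpart does not require the retraction to be linear.

**Proposition 3.5.** *Suppose that $E$ holds in a non-trivial reflexive object $U$ of a Cartesian closed differential category $\mathbf C$. Then $\mathbf C(U\times U,U)$ is a non-trivial conical tangent $E$-algebra.*

**Proof.** Put $f(\vec a)=f^U\circ\langle\vec a\rangle$ and $df(\vec a;\vec u)=D(f^U)\circ\langle\langle\vec u\rangle,\langle\vec a\rangle\rangle$. Additivity in $\vec u$ is (D2). By (D3)–(D5), every term $t$ satisfies $dt(\vec a;\vec u)=D(t^U)\circ\langle\langle\vec u\rangle,\langle\vec a\rangle\rangle$. So the axioms of $E$ and their derivatives hold. The algebra is non-trivial since $\pi_1\ne\pi_2$.

Write $a\bullet b=\mathrm{ev}\circ\langle\mathcal A\circ a,b\rangle$. Let $w=\lambda\circ\Lambda(\pi_2\bullet\pi_2+\pi_1):U\to U$ and $z=w\bullet w$. Then
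$$z=(\pi_2\bullet\pi_2+\pi_1)\circ\langle\mathrm{Id},w\rangle=z+\mathrm{Id}.$$
By (D1) and (D3) we get $D(z)=D(z)+\pi_1$. Now apply Lemma 3.3 to $\infty(u)=D(z)\circ\langle u,0\rangle$. ∎

## 4 A Continuous Semantics of the Differential Lambda Calculus

To go back from a tangent algebra to a model, we need a category in which the first derivative of a map can be prescribed and the higher ones set to zero. The category must also admit solutions of domain equations. We obtain both properties by applying the Faà di Bruno construction of Cockett and Seely to Scott's semantics.

### 4.1 The Category of Jets

A *continuous monoid* is a cpo with a commutative monoid structure whose sum is continuous and whose $0$ is the least element.

**Definition 4.1.** The objects of $\mathbf{Jet}$ are the continuous monoids. A morphism $f:X\to Y$, called a *jet*, is a sequence of continuous maps
$$f_n:X\times X^n\to Y\qquad(n\ge0)$$
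such that $f_n(x;u_1,\dots,u_n)$ is symmetric in the $u_i$ and additive in each of them.

No relation between different components is required. For $B\subseteq\{1,\dots,n\}$, write $f_B(x;\vec u)$ for $f_{|B|}(x;(u_i)_{i\in B})$. Composition is given by
$$(g\circ f)_n(x;\vec u)=\sum_{\{B_1,\dots,B_k\}}g_k\big(f_0(x);\ f_{B_1}(x;\vec u),\dots,f_{B_k}(x;\vec u)\big),\tag{2}$$
where the sum ranges over the partitions of $\{1,\dots,n\}$ into non-empty blocks.

A continuous additive map $\ell$ defines a jet $\hat\ell$, with $\hat\ell_0=\ell$, $\hat\ell_1(x;u)=\ell(u)$ and $\hat\ell_n=0$ for $n\geq2$. Identities and projections are the jets of this form. Sums and pairings are computed componentwise. The derivative is
$$D(f)_n\big((v,x);(v_1,u_1),\dots,(v_n,u_n)\big)=f_{n+1}(x;v,\vec u)+\sum_{i=1}^nf_n(x;u_1,\dots,v_i,\dots,u_n),\tag{3}$$
where $v_i$ replaces $u_i$.

**Theorem 4.2** (Cockett and Seely [8]; in this form, [12, §3]). *Over any Cartesian left-additive category, the sequences of symmetric multi-additive maps, with the structure just described, form a Cartesian differential category.*

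Continuous monoids and all continuous maps form a Cartesian left-additive category, so $\mathbf{Jet}$ is a Cartesian differential category. From (2) and (3) we read off
$$(\hat\ell\circ f)_n=\ell\circ f_n,\qquad(f\circ\hat\ell)_n(x;\vec u)=f_n(\ell x;\ell u_1,\dots,\ell u_n),\qquad D(\hat\ell)=\hat\ell\circ\pi_1 .\tag{4}$$
In particular, every $\hat\ell$ is linear.

**Theorem 4.3.** *$\mathbf{Jet}$ is a Cartesian closed differential category. Its exponential $X\Rightarrow Y$ is $\mathbf{Jet}(X,Y)$ with pointwise order and sum, and currying is an isomorphism of continuous monoids.*

**Proof.** Pointwise directed suprema of jets are jets, because the sum of $Y$ is continuous. So $X\Rightarrow Y$ is a continuous monoid.

*Currying.* Given $f:C\times X\to Y$, put
$$f_{p,q}(c,x;\vec w;\vec u)=f_{p+q}\big((c,x);(w_1,0),\dots,(w_p,0),(0,u_1),\dots,(0,u_q)\big).$$
These maps are continuous, additive in each $w_i$ and each $u_j$, symmetric in $\vec w$ and symmetric in $\vec u$. By additivity,
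$$f_n\big((c,x);(w_1,u_1),\dots,(w_n,u_n)\big)=\sum_{J\subseteq\{1,\dots,n\}}f_{|J|,\,n-|J|}\big(c,x;(w_i)_{i\in J};(u_i)_{i\notin J}\big).$$
Conversely, this formula defines a jet from any double family with the listed properties. That jet gives back the same family: on the directions used to define $f_{p,q}$, every summand with $J\ne\{1,\dots,p\}$ has a zero direction and vanishes.

Since separate continuity implies continuity, such double families also correspond exactly to the jets $C\to[X\Rightarrow Y]$. Hence
$$\big(\Lambda(f)_p(c;\vec w)\big)_q(x;\vec u)=f_{p,q}(c,x;\vec w;\vec u)$$
defines a bijection $\Lambda$. It is additive and an order isomorphism.

*Naturality in $C$.* Let $g:C'\to C$, and compute $(f\circ(g\times\mathrm{Id}))_{p,q}$ by (2). There are three kinds of blocks.

- A block $B$ containing only directions $(w_i,0)$ contributes the argument $(g_B(c;\vec w),0)$.
- A singleton block $\{(0,u_j)\}$ contributes $(0,u_j)$.
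- Any other block contributes $(0,0)$, so the whole summand vanishes.

What remains is a sum over the partitions of $\{1,\dots,p\}$:
$$\sum_{\{B_1,\dots,B_k\}}f_{k,q}\big(g_0(c),x;\ g_{B_1}(c;\vec w),\dots,g_{B_k}(c;\vec w);\ \vec u\big).$$
This is $\big((\Lambda(f)\circ g)_p(c;\vec w)\big)_q(x;\vec u)$. So $\Lambda$ is natural, and $\mathbf{Jet}$ is Cartesian closed.

*The axiom (D-curry).* The morphism $\langle\pi_1\times0,\pi_2\times\mathrm{Id}\rangle$ is $\hat\ell$, where $\ell((v,c),x)=((v,0),(c,x))$. Evaluate the $p$-th component of each side of (D-curry) at the point $(v,c)$ and the directions $(v_i,w_i)$. Then evaluate the $q$-th component of the result at $(x;\vec u)$. By (3) and (4), both sides give
$$f_{p+1,q}(c,x;v,\vec w;\vec u)+\sum_{i=1}^pf_{p,q}(c,x;w_1,\dots,v_i,\dots,w_p;\vec u).$$
On the right-hand side of (D-curry), formula (3) also produces $q$ summands in which some $(0,u_j)$ is replaced by $(0,0)$. These vanish. ∎

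### 4.2 Extensional Linear Reflexive Objects

The domain equation below comes from continuation semantics [20]. Its solution $R$ is an object of argument stacks.

**Lemma 4.4.** *For every continuous monoid $X$ there is a continuous monoid $R$ such that $U=[R\Rightarrow X]$ is an extensional linear reflexive object of $\mathbf{Jet}$.*

**Proof.** Let $\mathbf L$ be the category of continuous monoids and continuous additive maps, ordered pointwise. Composition is strict and continuous, and $\{0\}$ is terminal. The limit of an $\omega^{op}$-chain is the set of compatible sequences, with componentwise order and sum. Define
$$F(R^-,R^+)=[R^-\Rightarrow X]\times R^+,\qquad F(\ell,\ell')(f,r)=(f\circ\hat\ell,\ \ell'(r)).$$
By (4), this is a functor $\mathbf L^{op}\times\mathbf L\to\mathbf L$ that is continuous on homsets. Theorem 1.1 gives an $R$ with $R\cong U\times R$ in $\mathbf L$, where $U=[R\Rightarrow X]$. By Theorem 4.3 we obtain isomorphisms in $\mathbf L$:
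$$[U\Rightarrow U]\ \cong\ [U\times R\Rightarrow X]\ \cong\ [R\Rightarrow X]\ =\ U .$$
By (4), the jets of the composite and of its inverse are linear and mutually inverse. ∎

### 4.3 The Main Theorem

**Theorem 4.5 (Embedding).** *Let $A$ be an ordered tangent $E$-algebra. Then $E$ holds in an extensional linear reflexive object $U$ of $\mathbf{Jet}$ for which there is an additive order embedding $\kappa:A\to U$ satisfying*
$$\kappa(f(\vec a))=f^U_0(\kappa\vec a),\qquad\kappa(df(\vec a;\vec u))=f^U_1(\kappa\vec a;\kappa\vec u)\qquad(f\in\Sigma).$$

**Proof.** *Step 1: completion.* Let $X$ be the cpo of ideals (directed lower sets) of $A$. Extend each of the monotone operations $+$, $f$, $df$ by
$$g(I_1,\dots,I_n)={\downarrow}\,g(I_1\times\dots\times I_n).$$
The extensions are continuous, and $a\mapsto{\downarrow}a$ is an order embedding that preserves all the operations. Every tuple of ideals is a directed supremum of tuples of principal ideals. So every identity between these operations passes from $A$ to $X$. Thus $X$ is both a continuous monoid and a tangent $E$-algebra.

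*Step 2: an algebra of jets.* Call a jet *affine* if its components of index at least $2$ vanish. Projections are affine, and so are pairings of affine jets.

Composites of affine jets are also affine. Indeed, for $n\ge2$, a partition in (2) either has at least two blocks, and then $g_k=0$, or has a single block, and then the summand is $g_1(f_0(x);0)=0$. For $n=1$, formula (2) is the chain rule.

Put $f^X=(f,df,0,0,\dots)$. By induction, every $\Sigma$-term $t$ denotes the jet $(t,dt,0,0,\dots)$. Since $s=t$ and $ds=dt$ for each axiom, $X$ is an $E$-algebra in $\mathbf{Jet}$.

*Step 3: the reflexive object.* Take $U=[R\Rightarrow X]$ from Lemma 4.4. The functor $R\Rightarrow(-)$ is a right adjoint, so it preserves finite products. It therefore makes $U$ an $E$-algebra.

The morphism $\Lambda(\pi_1):X\to U$ is natural in $X$, so it is a homomorphism of $E$-algebras. It equals $\hat k$, where $k$ sends $x$ to the jet $(r\mapsto x,0,0,\dots)$. The map $k$ is an additive order embedding. Put $\kappa(a)=k({\downarrow}a)$. By (4), the two required equations follow from components $0$ and $1$ of $\hat k\circ f^X=f^U\circ\hat k^n$. ∎

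**Theorem 4.6 (Consistency).** *For every equational theory $E$ the following are equivalent.*

1. *$E$ is contained in a consistent ordered differential λ-theory.*
2. *$E$ has a non-trivial ordered tangent algebra.*
3. *$E$ holds in a non-trivial extensional linear reflexive object of $\mathbf{Jet}$.*

*Moreover, an inequality between $\Sigma$-terms belongs to every ordered differential λ-theory containing $E$ if and only if it holds in every ordered tangent $E$-algebra.*

**Proof.** Proposition 3.4 gives (1)⇒(2), and Theorem 4.5 gives (2)⇒(3).

For (3)⇒(1), put $S\sqsubseteq T$ when $[\![S]\!]\le[\![T]\!]$. In $\mathbf{Jet}$ the zero morphisms are least, and composition, pairing, sum, $\Lambda$ and $D$ are monotone. By Proposition 2.3, $\sqsubseteq$ is therefore a consistent ordered theory containing $E$.

For the last claim, suppose that $s\le t$ holds in all ordered tangent $E$-algebras. Then it holds in the algebras of Proposition 3.4, and so belongs to all ordered theories containing $E$. Conversely, suppose that $s(\vec a)\not\le t(\vec a)$ in some $A$. In the model of Theorem 4.5 we get $s^U_0(\kappa\vec a)\not\le t^U_0(\kappa\vec a)$. So $s\not\sqsubseteq t$ in the ordered theory of $U$. ∎

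### 4.4 Comparison with the Taylor Expansion

The relational category $\mathbf{MRel}$ cannot replace $\mathbf{Jet}$ in Theorem 4.6. Neither can any other category that models the Taylor expansion in the sense of [14, §4.4]. In such a category, $D(e)=0$ implies $e=e\circ0$, because only the first term of the expansion of $e$ survives.

**Example 4.7.** Let $E$ have constants $a,b$ and the axioms
$$m(x,x,y)=m(x,y,x)=m(y,x,x)=e(x),\qquad k(e(a),x)=x,\qquad k(e(b),x)=b .$$
On $\{0<1\}$, with $\vee$ as sum, let $a=1$ and $b=0$. Let $e$ be the identity, $m$ the majority function, and $k=\wedge$. Put $de=dm=0$ and $dk(y,x;v,u)=y\wedge u$. This is an ordered tangent $E$-algebra, so $E$ is consistent.

In any tangent $E$-algebra, differentiating the first three axioms with respect to $y$ shows that $dm$ vanishes at the points $(x,x,x)$. Hence $de=0$. By Proposition 3.5, $D(e^U)=0$ in every model $U$. If the Taylor expansion holds, then $e(a)=e(b)$. This gives $x=b$, so $U$ is trivial.

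## 5 Pointed and Idempotent Theories

When all the operations fix a common point, we can differentiate at that point. Conicality then supplies the order that Theorem 4.6 assumes.

### 5.1 Linear Models

**Definition 5.1.** A theory $E$ is *pointed* if there is a $\Sigma$-term $p$, possibly a variable, such that $E\vdash f(p,\dots,p)=p$ for all $f\in\Sigma$.

A *linear model* of $E$ is a commutative monoid $L$ with $u+u=u$, together with an $E$-algebra structure whose operations $L^n\to L$ are additive.

**Theorem 5.2.** *For a pointed theory $E$ the following are equivalent.*

1. *$E$ is consistent with the differential λ-calculus.*
2. *$E$ holds in a non-trivial reflexive object, linear or not, of some Cartesian closed differential category.*
3. *$E$ has a non-trivial linear model.*
4. *$E$ holds in a non-trivial extensional linear reflexive object of $\mathbf{Jet}$.*

**Proof.** Assume (1) or (2). Proposition 3.4 or 3.5 gives a non-trivial conical tangent $E$-algebra $A$. Let $o\in A$ be any value of the term $p$. Then $A\times\{o\}$ is a subalgebra of $A\times A$. So the additive operations $\vec u\mapsto df(o,\dots,o;\vec u)$ satisfy $E$ on $A$.

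Write $u\preceq v$ if $u+w=nv$ for some $w\in A$ and some integer $n\ge1$. This is a preorder. It is preserved by $+$ and by additive maps $A\to A$. It is therefore preserved by additive maps $A^n\to A$, which are sums of unary ones.

Let $L$ be the quotient of $A$ by the symmetric part of $\preceq$. Since $u\preceq u+u\preceq u$, it is a linear model of $E$. By conicality, $u\preceq0$ implies $u=0$, so $L$ is non-trivial. This proves (3).

A linear model is an ordered tangent algebra, with $df(\vec a;\vec u)=f(\vec u)$ and with $u\le v$ when $u+v=v$. So (3) implies (4) by Theorem 4.6. Finally, (4) implies (2) trivially, and it implies (1) by Proposition 2.3. ∎

**Remark 5.3.** The theorem also covers every theory with a single operation symbol $f$. Adding a constant $p$ with $f(p,\dots,p)=p$ changes none of the four conditions. One takes for $p$ a fixpoint of $\lambda x.fx\cdots x$, or $0$ in a linear model.

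For instance, the law $(x*y)*(y*z)=y$ is consistent. It has the linear model $\{0,1\}^2$ with $(a,b)*(c,d)=(b,c)$.

### 5.2 Idempotent Laws and Non-Deterministic Choice

**Definition 5.4.** A theory $E$ is *idempotent* if it has no nullary symbols and $E\vdash f(x,\dots,x)=x$ for all $f$.

A *choice interpretation* of $E$ assigns a non-empty set $I_f\subseteq\{1,\dots,n\}$ to each $n$-ary $f$, in such a way that the operations $f(\vec x)=\sum_{i\in I_f}x_i$ satisfy $E$ in semilattices. Concretely, the two sides of each axiom must become sums of the same set of variables.

A *congruence identity* of a variety is a lattice identity valid in the congruence lattices of all its members. It is *non-trivial* if it fails in some lattice.

**Theorem 5.5** (Kearnes and Kiss [13]; see also [15, §6]). *A variety satisfies a non-trivial congruence identity if and only if it satisfies an idempotent Mal'cev condition that fails in semilattices. Equivalently, the theory of its idempotent term operations has no choice interpretation.*

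**Theorem 5.6.** *For an idempotent theory $E$, the conditions of Theorem 5.2 are equivalent to each of the following.*

5. *$E$ has a choice interpretation.*
6. *$E$ holds in the relational model $\mathscr D$.*
7. *The variety defined by $E$ satisfies no non-trivial congruence identity.*

**Proof.** An idempotent theory is pointed, with $p=x$. The equivalence of (5) and (7) is Theorem 5.5. Sums in $\mathbf{MRel}$ are unions, so (5) gives (6) with $f^{\mathscr D}=\sum_{i\in I_f}\pi_i$. Clearly (6) implies (2). It remains to prove (3)⇒(5).

Let $L$ be a non-trivial linear model. Let $Q$ be the set of additive maps $a:L\to L$ with $a\le\mathrm{id}$. It is closed under sum and composition, and $ab\le a$ and $ab\le b$ for all $a,b\in Q$.

By Zorn's lemma, choose a maximal $M\subseteq Q$ among the lower sets that contain $0$, are closed under sum, and omit $\mathrm{id}$. The set $\{0\}$ is one of these, since $L$ is non-trivial. We claim that
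$$a+b\notin M\iff a\notin M\text{ or }b\notin M,\qquad\quad ab\notin M\iff a\notin M\text{ and }b\notin M.\tag{5}$$
Only the right-to-left direction of the second equivalence needs an argument. If $a,b\notin M$, maximality gives $m,m'\in M$ with $\mathrm{id}\le a+m$ and $\mathrm{id}\le b+m'$. Then
$$\mathrm{id}\le(a+m)(b+m')\le ab+m+m',$$
so $ab\notin M$.

A term $t(x_1,\dots,x_k)$ acts on $L$ as $\sum_ja_{t,j}(x_j)$, where $a_{t,j}(u)=t(0,\dots,u,\dots,0)$. Idempotence gives $\sum_ja_{t,j}=\mathrm{id}$, so all these coefficients lie in $Q$. Write $a_{f,i}$ for the coefficients of $f(x_1,\dots,x_n)$. Then
$$a_{f(t_1,\dots,t_n),\,j}=\sum_ia_{f,i}\,a_{t_i,j}.$$

Put $I_f=\{i: a_{f,i}\notin M\}$. This set is non-empty because $\mathrm{id}\notin M$. By (5) and induction on $t$, the variable $x_j$ occurs in the sum associated with $t$ exactly when $a_{t,j}\notin M$. The two sides of an axiom have the same coefficients, so they give the same set of variables. ∎

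**Example 5.7.** Semilattices and rectangular bands are consistent with the differential λ-calculus. So are the laws of probabilistic choice $x+_ry$ for $0<r<1$, as one sees by taking every $I_f=\{1,2\}$.

A majority operation is inconsistent, because its three axioms exclude each of its three arguments from $I_f$. Lattices are therefore inconsistent too.

**Corollary 5.8.** *Given a finite set of equations that includes the idempotence laws for its symbols, its consistency with the differential λ-calculus is decidable. The problem is NP-complete.*

**Proof.** A choice interpretation can be guessed and checked in polynomial time.

For hardness, take a 3-CNF formula and one idempotent ternary symbol $f_C$ for each clause $C$. Whenever the $i$-th literal of $C$ and the $j$-th literal of $C'$ are complementary, add the equation
$$f_C(x,\dots,f_{C'}(x,\dots,y,\dots,x),\dots,x)=x,$$
with the inner term in position $i$ and $y$ in position $j$. This equation forbids exactly the conjunction of $i\in I_{f_C}$ and $j\in I_{f_{C'}}$. So a choice interpretation selects at least one literal from each clause, and no two complementary ones. It exists exactly when the formula is satisfiable. ∎

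Berline and Salibra found a non-trivial congruence distributive variety of combinatory algebras [3]. Nothing of this kind survives differentiation.

**Corollary 5.9.** *Let $\mathcal T$ be a consistent differential λ-theory. The variety generated by the combinatory algebra of terms modulo $\mathcal T$ satisfies no non-trivial congruence identity.*

**Proof.** Each idempotent term operation $t(\vec x)$ of this algebra is represented by the closed term $\lambda\vec x.t$. By Remark 2.2, the theory of these operations is consistent with the differential λ-calculus. By Theorem 5.6 it has a choice interpretation, and Theorem 5.5 applies. ∎

## 6 Incompleteness of the Differential Semantics

### 6.1 Continuous and Stable Models

Ehrhard showed that Scott's $\mathscr D_\infty$ arises from $\mathscr D$ by an extensional collapse [9]. The next theorem implies that no choice of sum and derivative makes $\mathscr D_\infty$ itself, or any extension of it, a differential model.

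**Theorem 6.1.** *Let $P$ be a reflexive object among cpos and continuous maps, or among dI-domains and stable maps. Take a constant for each element of $P$. No consistent differential λ-theory contains all the equations between λ-terms with constants that hold in $P$.*

**Proof.** Put $c=\bot$. In the continuous case, let $m(x,y)$ be $x$ if $y\ne\bot$ and $\bot$ otherwise. In the stable case, let $m$ be the binary meet. In both cases $m$ is a morphism, so it is represented by an element of $P$. The equations of $\mathrm{Seq}$ hold. We conclude by Proposition 3.4 and Example 3.2. ∎

### 6.2 Pure Lambda Theories

To remove the constants we use graph models. A graph model on an infinite set $G$ is given by an injection $\iota$ from pairs $(a,\alpha)$, with $a\subseteq G$ finite and $\alpha\in G$, into $G$. Its carrier is $\mathcal P(G)$, and
$$x\cdot y=\{\alpha:\iota(a,\alpha)\in x\text{ for some finite }a\subseteq y\},\qquad\lambda(g)=\{\iota(a,\alpha):\alpha\in g(a)\}.$$
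In particular $\emptyset\cdot y=\emptyset$, and $\lambda z.y$ denotes $\emptyset$ whenever $y$ does.

**Theorem 6.2** (Berline and Salibra [3]). *There are closed λ-terms $u_0,u_1,\dots$ with the following property, where $\Omega=(\lambda x.xx)(\lambda x.xx)$. For every sequence $(g_k)$ of continuous operations on $\mathcal P(G)$, with $G$ countably infinite, there is a graph model on $G$ in which $\Omega u_k$ represents $g_k$ for all $k$.*

Write $\Omega_k=\Omega u_k$. As usual, $\mathcal H$ is the least λ-theory equating all unsolvable terms [1].

**Theorem 6.3 (Incompleteness).**

1. *There are $2^{\aleph_0}$ pairwise inconsistent theories of graph models, none of which is contained in a consistent differential λ-theory. None of them holds in a non-trivial reflexive object of any Cartesian closed differential category.*
2. *There are $2^{\aleph_0}$ λ-theories contained in $\mathcal H$, none of which is the restriction of a differential λ-theory to pure terms. One of them is generated by a single equation.*

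**Proof.** Fix $N\subseteq\{2,3,\dots\}$.

(1) Apply Theorem 6.2 with $g_0(x,y)=x\cap y$ and $g_1(x)=\emptyset$. For $k\ge2$, let $g_k(x,y)$ be $x$ if $k\in N$ and $y$ otherwise. The theory $\mathcal T_N$ of the resulting model contains $\mathrm{Seq}$, with $m=\Omega_0$ and $c=\Omega_1(\lambda x.x)$.

By Remark 2.2, Propositions 3.4 and 3.5, and Example 3.2, $\mathcal T_N$ has neither a consistent differential extension nor a non-trivial model in a Cartesian closed differential category. If $k$ belongs to exactly one of $N$ and $N'$, then $\mathcal T_N\cup\mathcal T_{N'}$ proves $x=\Omega_kxy=y$.

(2) Let $\mathcal S_N$ be the λ-theory generated by
$$x(\Omega_0x)=x(\Omega_1x)\tag{6}$$
and by the equations $\Omega_kx=\Omega_1x$ for $k\in N$. All the terms $\Omega_kx$ are unsolvable, so $\mathcal S_N\subseteq\mathcal H$.

Consider a differential λ-theory containing (6). The derivative of $x(\Omega_ix)$ with respect to $x$, in the direction $u$, is
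$$u(\Omega_ix)+\big(\mathsf Dx\cdot((\mathsf D\Omega_i\cdot u)x)\big)(\Omega_ix).$$
Substitute $\lambda z.y$ for $x$ and the identity for $u$. The second summand vanishes by $(\beta_D)$. So the theory proves
$$\Omega_0(\lambda z.y)=\Omega_1(\lambda z.y).\tag{7}$$

We show that $\mathcal S_N$ does not prove (7). Apply Theorem 6.2 to the following unary maps:

- $g_0(\emptyset)=\emptyset$, and $g_0(x)=G$ for $x\ne\emptyset$;
- $g_k$ is constantly $G$ for $k\in N\cup\{1\}$;
- every other $g_k$ is constantly $\emptyset$.

Equation (6) holds in this model. If $x\ne\emptyset$, the two arguments are equal. If $x=\emptyset$, both sides are $\emptyset$. Equation (7) fails at $y=\emptyset$, where its sides denote $\emptyset$ and $G$.

Finally, for $k\geq 2$, the model satisfies $\Omega_kx=\Omega_1x$ exactly when $k\in N$. So it is a model of $\mathcal S_N$, and the theories $\mathcal S_N$ are pairwise distinct. The theory $\mathcal S_\emptyset$ is generated by (6) alone. ∎

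Thus the conservativity of the differential λ-calculus over β-conversion can be lost by adding one equation, even an equation valid in every sensible model.

## 7 The Resource Calculus

In the resource calculus, a $\Sigma$-term $f(t_1,\dots,t_n)$ is read as $f[t_1^!]\cdots[t_n^!]$. Resource λ-theories are defined in [14, §6.2], and consistency is defined as before.

**Proposition 7.1.** *An equational theory is consistent with the resource calculus if and only if it is consistent with the differential λ-calculus.*

**Proof.** We use the translations $(\cdot)^d$ and $(\cdot)^r$ of [14, §6.3–6.4], extended by the identity on constants. Each preserves conversion and is compositional up to conversion. So the inverse image of a theory of one calculus is a theory of the other. Both translations fix variables, so the inverse image of a consistent theory is consistent. They also exchange the two readings of a $\Sigma$-term, so the inverse image of a theory containing $E$ contains $E$. ∎

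The criteria of Theorems 5.2 and 5.6, and Corollary 5.8, therefore apply to the resource calculus as well.

## 8 Discussion, Further Works and Related Works

We have characterized the equational theories consistent with the ordered differential λ-calculus. For pointed theories, theories with one operation and idempotent theories, the characterization needs no assumption on the models.

### 8.1 Related Constructions

A tangent algebra is an analogue of a Beck module [2], with a fixed commutative monoid in place of a family of abelian groups. The proof of Theorem 5.2 follows the classical idea of linearizing an operation at a fixed point. The link between compatible semilattice operations and interpretability in semilattices belongs to universal algebra [13]. In Theorem 5.6 we gave a direct proof of the part we need.

The category $\mathbf{Jet}$ is an instance of the construction of [8]. For commutative monoids and arbitrary maps, Garner and Lemay [12] showed that this construction gives the co-Kleisli category of a model of differential linear logic. Theorem 4.3 is a continuous counterpart of the resulting closed structure, and continuity is what provides the reflexive objects.

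Models that refute the Taylor formula were built by Carraro, Ehrhard and Salibra [6]. Example 4.7 shows that models of this kind are needed even for first-order consistency. Galal and Lemay [11] axiomatize the interaction between derivatives and fixpoint operators. Section 3 assumes no such axiom, and differentiates only the equation $z=z+\mathrm{Id}$.

### 8.2 What Remains Open

For a general theory $E$, we have not characterized consistency in the absence of an order. A non-trivial conical tangent algebra is necessary, and a non-trivial ordered one is sufficient.

We also do not characterize the pure λ-theories that are restrictions of differential ones. Their axioms may use application, whose derivative is fixed by the calculus, and Theorem 6.3(2) shows that this creates further constraints. We do not know whether every λ-theory containing Böhm tree equality is such a restriction.
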